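\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\numberwithin{equation}{section}

\begin{document}

\title[Balian-Low type theorems for arbitrary sets]{Balian-Low type Theorems for Arbitrary Sets of Finite Measure in the Time-Frequency Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the spectrogram of a generator must lie outside an arbitrary set of measure $s$. For rectangles, Nitzan and Olsen obtained the lower bound $c/s$ for all Gabor Riesz bases on the integer lattice. We show that for arbitrary sets the answer depends on the kind of basis. For a principal shift-invariant space with additional invariance, the optimal bound is $s^{-1}$, up to logarithms. For an orthonormal Gabor basis on the line it is $s^{-2}$, up to logarithms, and this lower bound holds in every dimension and for every set of time-frequency shifts. For Gabor Riesz bases no power of $s$ is a lower bound, even if the Riesz bounds are arbitrarily close to one. In particular, the estimate of Nitzan and Olsen has no polynomial extension to sets of finite measure.
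\end{abstract}

\maketitle

\section{Introduction and Main Results}

Write $e(u)=e^{2\pi iu}$, and for $z=(x,\xi)\in\R^{2d}$ let $\pi(z)f(y)=e(\xi\cdot y)f(y-x)$. We consider two kinds of systems generated by a single function. The first is the {\em Gabor system}
$$\G(g,\Lambda):=\{\pi(\lambda)g\,|\ \lambda\in\Lambda\},\qquad g\in L^2(\R^d),\ \Lambda\subset\R^{2d}.$$
The second is the system of integer translates of $\phi\in L^2(\R)$. If these form a Riesz basis for their closed span $V_2(\phi)$, we call $\phi$ a {\em Riesz generator} of the principal shift-invariant space $V_2(\phi)$. This space has {\em additional invariance} if it is invariant under translation by $1/n$ for some integer $n\ge2$.

In both settings, structure forces poor localization. Aldroubi, Sun and Wang \cite{ASW} proved that additional invariance implies $\int|x|^{1+\epsilon}|\phi|^2=\infty$ for every $\epsilon>0$. Their result was extended to several generators in \cite{TW}, and to $\epsilon=0$ by Hardin, Northington and Powell \cite{HNP}. For Gabor systems there are the classical and amalgam Balian-Low theorems (see \cite{BHW}) and the following estimate \cite{NO}, extended to $\R^d$ in \cite{Te}.

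\begin{thm}[Nitzan-Olsen]
If $\G(g,\Z^2)$ is a Riesz basis for $L^2(\R)$, then there is $c>0$ such that for all $R,L\ge1$,
\begin{equation}\label{NO.eq}
\int_{|x|\ge R}|g(x)|^2dx+\int_{|\xi|\ge L}|\widehat g(\xi)|^2d\xi\ge\frac{c}{RL}.
\end{equation}
\end{thm}

Moments and tails measure how far the energy is from the origin. The uncertainty principles of Amrein and Berthier \cite{AB} and Nazarov \cite{Naz} are stronger in kind, since they involve only the measure of the region which carries the energy. Nitzan and Olsen close their paper by asking whether Nazarov's theorem has a version for generators of Gabor Riesz bases.

We study this question in phase space. Let $\gamma(y)=2^{d/4}e^{-\pi|y|^2}$ and $\V f(z)=\langle f,\pi(z)\gamma\rangle$. The map $\V$ is an isometry from $L^2(\R^d)$ into $L^2(\R^{2d})$, and $|\V f|^2$ is the {\em spectrogram} of $f$. Define
\begin{equation}\label{T.def}
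T_f(s):=\inf\Big\{\int_{\R^{2d}\setminus\Omega}|\V f(z)|^2dz\ \Big|\ \Omega\ {\rm measurable},\ |\Omega|\le s\Big\}.
\end{equation}
For $d=1$, every $f$ satisfies $T_f(s)\ge e^{-s}\|f\|_2^2$ by the theorem of Nicola and Tilli \cite{NT}. The marginals of the spectrogram are
\begin{equation}\label{marginal.eq}
\int|\V f(x,\xi)|^2d\xi=(|f|^2*\gamma^2)(x),\qquad \int|\V f(x,\xi)|^2dx=(|\widehat f|^2*\gamma^2)(\xi).
\end{equation}
Hence \eqref{NO.eq} says that the energy outside a centered rectangle of area $s$, with sides of length at least two, is at least $c/s$. One might expect the same bound for $T_g(s)$. We show that this is false, and we find the correct exponents.

\subsection{Balian-Low type results for arbitrary sets}
For shift-invariant spaces with additional invariance, the rate $1/s$ survives up to logarithms.

\begin{theorem}\label{sis.tm}
Let $\phi$ be a Riesz generator of a space $V_2(\phi)$ with additional invariance. There is $c>0$ such that the following hold.
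\begin{enumerate}
\item[(i)] If $S$ is a union of $N\ge2$ intervals $[k,k+1]$, $k\in\Z$, then
$$\int_{\R\setminus S}|\phi(x)|^2dx\ge\frac{c}{N\log N}.$$
\item[(ii)] $T_\phi(s)\ge c\,s^{-1}(\log s)^{-2}$ for all large $s$.
\item[(iii)] If $a_1^*\ge a_2^*\ge\cdots$ is the decreasing rearrangement of the numbers $\|\phi\|_{L^2[k,k+1]}$, $k\in\Z$, then $\limsup_{k\to\infty}ka_k^*>0$.
\end{enumerate}
\end{theorem}

\begin{remark}${}$
\begin{enumerate}
\item[(i)] If $\int|x||\phi|^2<\infty$, then $\sum_kk(a_k^*)^2<\infty$, and so $ka_k^*\to0$. Thus part (iii) contains the moment theorem of \cite{ASW} and its endpoint form for one generator on the line \cite{HNP}.
\item[(ii)] The exponent in part (ii) is optimal. The sinc function generates a translation-invariant space, and \eqref{marginal.eq} gives $T_{\rm sinc}(s)\le Cs^{-1}(\log s)^{1/2}$ for $s\ge2$.
\end{enumerate}
\end{remark}

For orthonormal Gabor bases we obtain the exponent two. No structure is assumed on $\Lambda$.

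\begin{theorem}\label{onb.tm}
Let $d\ge1$ and $\Lambda\subset\R^{2d}$. If $\G(g,\Lambda)$ is an orthonormal basis for $L^2(\R^d)$, then there is $c>0$ such that
\begin{equation}\label{onb.eq}
T_g(s)\ge\frac{c}{s^2(\log s)^{d+2}}\quad{\rm for\ all\ large}\ s.
\end{equation}
The constant $c$ depends only on $d$ and on the largest number of points of $\Lambda$ in a unit cube.
\end{theorem}

\subsection{Optimality of the Balian-Low type results}
Let $\mathcal O$ be the set of all $g\in L^2(\R)$ for which $\G(g,\Z^2)$ is an orthonormal basis. For $0<\eta<1$, let $\mathcal R_\eta$ be the set of all $g$ for which $\G(g,\Z^2)$ is a Riesz basis whose Gram matrix has spectrum in $[1-\eta,1+\eta]$. Both sets are closed in $L^2(\R)$. Our main result is that the exponent in Theorem \ref{onb.tm} is the right one on the line.

\begin{theorem}\label{sharp.tm}
For all $g$ in a dense $G_\delta$ subset of $\mathcal O$, there are arbitrarily large $s$ with
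\begin{equation}\label{sharp.eq}
T_g(s)<\frac{(\log s)^{14}}{s^2}.
\end{equation}
\end{theorem}

Thus a suitable set of area $s$ does about as well as a square of area $s^2$ can possibly do. The sets in the proof are thin neighborhoods of families of parabolic arcs.

The orthogonality in Theorem \ref{onb.tm} cannot be relaxed at all.

\begin{theorem}\label{riesz.tm}
Let $0<\eta<1$. For all $g$ in a dense $G_\delta$ subset of $\mathcal R_\eta$, there are arbitrarily large $s$ with
\begin{equation}\label{riesz.eq1}
T_g(s)<\exp(-s^{1/9}).
\end{equation}
Moreover, for these $g$ there are finite unions $S,K$ of unit intervals, with $|S||K|$ arbitrarily large, such that
\begin{equation}\label{riesz.eq2}
\int_{\R\setminus S}|g(x)|^2dx+\int_{\R\setminus K}|\widehat g(\xi)|^2d\xi\le C\exp\big(-(|S||K|)^{1/18}\big).
\end{equation}
\end{theorem}

\begin{remark}${}$
\begin{enumerate}
\item[(i)] By \eqref{riesz.eq2}, no power of $|S||K|$ can replace $RL$ in a version of \eqref{NO.eq} for sets of finite measure. In this sense the question of \cite{NO} has a negative answer.
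\item[(ii)] For $g\in\mathcal O$ and unions $S,K$ of unit intervals, the answer is positive. Put $N=|S||K|$ and let $\Omega$ be the product of the $\sqrt{\log N}$-neighborhoods of $S$ and $K$. By \eqref{marginal.eq} and \eqref{onb.eq}, the left side of \eqref{riesz.eq2} is at least $cN^{-2}(\log N)^{-5}$ for large $N$. The classical, amalgam and quantitative Balian-Low theorems all treat orthonormal bases and Riesz bases alike. For arbitrary sets the two classes separate.
\item[(iii)] Neither \eqref{sharp.eq} nor \eqref{riesz.eq1} can hold for all large $s$. Indeed, the Cauchy-Schwarz inequality gives $\|\V g\|_1\le\|g\|_2+\sum_{j\ge0}(2^jT_g(2^j))^{1/2}$, while $\V g\notin L^1$ by Proposition \ref{density.prop} below.
\item[(iv)] We have not optimized the powers of the logarithm or the exponent $1/9$. We do not know whether the exponent two in \eqref{onb.eq} is optimal for $d\ge2$.
\end{enumerate}
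\end{remark}

\section{Proofs}

The letters $c,C$ denote positive constants which may change from line to line. We use the following standard facts \cite{Gr}. One has $|\V f|\le\|f\|_2$ and
$$|\langle\pi(z)\gamma,\pi(w)\gamma\rangle|=e^{-\pi|z-w|^2/2}.$$
Also, $|\V f(x,\xi)|e^{\pi|z|^2/2}$ is the modulus of an entire function of $x-i\xi$. By a {\em cell} we mean a cube $k+[0,1)^{2d}$ with $k\in\Z^{2d}$.

\subsection{Proof of Theorem \ref{sis.tm}}
We first reduce arbitrary sets to unions of cells.

\begin{lemma}\label{cell.lem}
Let $\|f\|_2=1$ and $s\ge2$. There is a union $D$ of at most $Cs\log s$ cells such that
$$\int_{\R^{2d}\setminus D}|\V f|^2\le C\big(T_f(s)+s^{-9}\big),$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $\tau=T_f(s)+s^{-9}$ and $t=(\tau/s)^{1/2}\ge s^{-5}$. Choose $\Omega$ with $|\Omega|\le s$ and $\int_{\Omega^c}|\V f|^2\le\tau$. The set $A=\{|\V f|>t\}$ has measure at most $s+\tau/t^2=2s$. Let $M=e^{1+\pi/2}$, and let $D$ be the union of the cells which contain a point where $|\V f|>Mt$. Then
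$$\int_{D^c}|\V f|^2\le\tau+M^2t^2s=(1+M^2)\tau.$$

Suppose that $|\V f(z_0)|>Mt$, and let $\theta$ be the proportion of the unit ball about $z_0$ which lies in $A$. The function $\log|\V f(z)|+\pi|z-z_0|^2/2$ is subharmonic and $|\V f|\le1$. Therefore
$$\log(Mt)\le(1-\theta)\log t+\pi/2,$$
which gives $\theta\ge1/(5\log s)$. Choose one such ball for each cell of $D$. These balls have bounded overlap, so their number is at most $C|A|\log s$.
\end{proof}

The next lemma is the main step. It uses successive translates of a support, as in the proof of Amrein and Berthier \cite{AB}, to build a triangular matrix. We also need the inequality
\begin{equation}\label{det.eq}
\det(I+|A+B|)\le\det(I+|A|)\det(I+|B|)
\end{equation}
for square matrices, where $|A|=(A^*A)^{1/2}$ (see \cite{SS}).

\begin{lemma}\label{triangular.lem}
Let $H$ be a Hilbert space and $F(\omega)=\sum_{l\in\Z}F_le(l\omega)\in L^2(\T;H)$. Suppose that $E=\{F\ne0\}$ satisfies $0<|E|<1$, and that $\|F(\omega)\|\ge a>0$ on $E$. There is $C=C(a,|E|)$ such that, for every integer $m\ge1$ and every finite set $J\subset\Z$,
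\begin{equation}\label{triangular.eq}
m\le\sum_{l\in J}\log(1+Cm\|F_l\|)+Cm^{3/2}\Big(\sum_{l\notin J}\|F_l\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=|E|(1-|E|)/2$ and $x_0=0$. We choose $x_1,\dots,x_m\in\T$ so that each of the disjoint sets
$$D_j=(E+x_j)\setminus U_j,\qquad U_j=\bigcup_{0\le i<j}(E+x_i),$$
has measure $\beta/m$. If $x_0,\dots,x_{j-1}$ have been chosen, then $|U_j|\le|E|+\beta\le(1+|E|)/2$. The function $x\mapsto|(E+x)\setminus U_j|$ is continuous, vanishes at $0$, and has mean $|E|(1-|U_j|)\ge\beta$. Hence it takes the value $\beta/m$.

Put $F'(\omega)=F(\omega)-\sum_{l\in J}F_le(l\omega)$ and $\delta=\sum_{l\notin J}\|F_l\|^2$. The function $\Psi(y)=\sum_{i=1}^m\|F'(y-x_i)\|^2$ has integral $m\delta$. Pick $y_j\in D_j$ at which $\Psi$ does not exceed its mean over $D_j$. Then $\sum_j\Psi(y_j)\le m^2\delta/\beta$. Let $w_j=F(y_j-x_j)/\|F(y_j-x_j)\|$, and consider the matrix
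$$M=\big(\langle F(y_j-x_i),w_j\rangle\big)_{1\le i,j\le m}.$$
Its entries vanish for $i<j$, and its diagonal entries are at least $a$. Thus $|\det M|\ge a^m$.

On the other hand, $M=\sum_{l\in J}M_l+M'$. Here $M_l$ has entries $e(-lx_i)e(ly_j)\langle F_l,w_j\rangle$, so it has rank at most one and norm at most $m\|F_l\|$. The matrix $M'$ has Hilbert-Schmidt norm at most $m(\delta/\beta)^{1/2}$, and hence trace norm at most $m^{3/2}(\delta/\beta)^{1/2}$. Taking $t=\exp(1)/a$ and using \eqref{det.eq}, we obtain
$$\exp(m)\le\det(I+t|M|)\le\exp\big(tm^{3/2}(\delta/\beta)^{1/2}\big)\prod_{l\in J}(1+tm\|F_l\|).$$
This is \eqref{triangular.eq}.
\end{proof}

We recall the Fourier description of our hypotheses (see \cite{ACHKM} and \cite[Propositions 2.1 and 2.3]{ASW}).

\begin{proposition}\label{sis.prop}
If $\phi$ is a Riesz generator, then there is $A>0$ with $\sum_k|\widehat\phi(\xi+k)|^2\ge A$ for almost all $\xi$. If $V_2(\phi)$ is also invariant under translation by $1/n$, then for almost all $\xi$ exactly one of the sums $\sum_k|\widehat\phi(\xi+r+nk)|^2$, $0\le r\le n-1$, is nonzero.
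\end{proposition}

\begin{proof}[Proof of Theorem \ref{sis.tm}]
We may assume that $\|\phi\|_2=1$. Let $H=L^2[0,1/n)$ and $F_l=\phi(\cdot-l/n)\in H$. A comparison of Fourier coefficients shows that
$$\|F(\omega)\|^2=n\sum_{k\in\Z}|\widehat\phi(n\omega+nk)|^2\quad{\rm for\ almost\ all}\ \omega.$$
By Proposition \ref{sis.prop}, Lemma \ref{triangular.lem} applies with $|E|=1/n$ and $a=(nA)^{1/2}$.

(i) Let $J$ index the $nN$ intervals of length $1/n$ which make up $S$. The first sum in \eqref{triangular.eq} is at most $nN\log(1+Cm)$. This is at most $m/2$ if $m=\lceil C_1N\log N\rceil$ with $C_1$ large. Hence $\sum_{l\notin J}\|F_l\|^2\ge c/m$.

(ii) Take $D$ from Lemma \ref{cell.lem}, and let $S$ be its projection on the time axis. Every point outside $S$ lies in a unit interval outside $S$. So \eqref{marginal.eq} gives
\begin{equation}\label{projection.eq}
\int_{\R^2\setminus D}|\V\phi|^2\ge\int_{\R\setminus S}|\phi|^2*\gamma^2\ge c\int_{\R\setminus S}|\phi|^2.
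\end{equation}
Now apply (i) with $N\le Cs\log s$.

(iii) Suppose that $ka_k^*\to0$. Then the decreasing rearrangement $(b_l)_{l\ge1}$ of the numbers $\|F_l\|$ satisfies $lb_l\to0$. Fix $\epsilon>0$, and let $J$ index the $m$ largest of these numbers. As $m\to\infty$, the right side of \eqref{triangular.eq} is at most
$$o(m)+m\int_0^1\log(1+C\epsilon/u)\,du+C\epsilon m.$$
For small $\epsilon$ this contradicts \eqref{triangular.eq}.
\end{proof}

\subsection{Proof of Theorem \ref{onb.tm}}
Let $D^+(\Lambda)$ be the upper Beurling density of $\Lambda$. Part (i) below is from \cite{RS,CDH}. Part (ii) is due to Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR}; see also \cite{AFK}.

\begin{proposition}\label{density.prop}${}$
\begin{enumerate}
\item[(i)] If $\G(g,\Lambda)$ is a Riesz basis for $L^2(\R^d)$, then the number of points of $\Lambda$ in a unit cube is bounded, and $D^+(\Lambda)=1$.
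\item[(ii)] If $\V h\in L^1(\R^{2d})$ and $\G(h,\Lambda)$ is a Riesz sequence, then $D^+(\Lambda)<1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{onb.tm}]
Let $D$ be a union of $N\ge1$ cells, and put $\delta=\int_{D^c}|\V g|^2$. By Lemma \ref{cell.lem}, it suffices to prove that
\begin{equation}\label{onb.pf.eq1}
\delta\ge cN^{-2}(\log2N)^{-d}.
\end{equation}
Define $h=\int_D\V g(z)\pi(z)\gamma\,dz$ and $u=h-g$. Then $h$ is a Schwartz function and $\|u\|_2^2\le\delta$. We estimate the rows of $A-I$, where
$$A_{\lambda\mu}=\langle\pi(\lambda)h,\pi(\mu)h\rangle,\qquad\lambda,\mu\in\Lambda.$$

Fix $\lambda$ and $R\ge1$. Call $\mu$ {\em near} if the distance from $\mu-\lambda$ to $D-D$ is at most $R$, and {\em far} otherwise. Note that $\lambda$ itself is near. We have
$$|A_{\lambda\mu}|\le\int_D\int_D|\V g(z)||\V g(w)|e^{-\pi|\lambda+z-\mu-w|^2/2}dz\,dw,$$
and $(\int_D|\V g|)^2\le N$. Hence
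\begin{equation}\label{onb.pf.eq2}
\sum_{\mu\ {\rm far}}|A_{\lambda\mu}|\le CNe^{-R^2}\le\frac14
\end{equation}
if $R^2=\log(C_1N)$ with $C_1$ large. For this $R$, the number of near points is at most $p:=CN^2(\log2N)^d$.

Since $\G(g,\Lambda)$ is orthonormal,
$$(A-I)_{\lambda\mu}=\langle\pi(\lambda)u,\pi(\mu)g\rangle+\langle\pi(\lambda)g,\pi(\mu)u\rangle+\langle\pi(\lambda)u,\pi(\mu)u\rangle.$$
By Bessel's inequality, the first term has $\ell^2$ norm at most $\delta^{1/2}$ as a function of $\mu$. The second term has modulus $|\langle\pi(\lambda-\mu)g,u\rangle|$. The family $\{\pi(\lambda-\mu)g\}_{\mu\in\Lambda}$ is orthonormal too, because
$$|\langle\pi(\lambda-\mu)g,\pi(\lambda-\mu')g\rangle|=|\langle\pi(\mu')g,\pi(\mu)g\rangle|.$$
So the second term obeys the same bound. The third term is at most $\delta$ in modulus. It follows that
\begin{equation}\label{onb.pf.eq3}
\sum_{\mu\ {\rm near}}|(A-I)_{\lambda\mu}|\le2(p\delta)^{1/2}+p\delta.
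\end{equation}

If $p\delta\le1/16$, then \eqref{onb.pf.eq2}, \eqref{onb.pf.eq3} and Schur's test show that the Hermitian matrix $A-I$ has norm at most $13/16$. Then $\G(h,\Lambda)$ is a Riesz sequence, which contradicts Proposition \ref{density.prop}. This proves \eqref{onb.pf.eq1}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp.tm}}
To prove Theorems \ref{sharp.tm} and \ref{riesz.tm}, we work with the Zak transform
$$Zf(x,\omega)=\sum_{k\in\Z}f(x-k)e(k\omega).$$
It maps $L^2(\R)$ unitarily onto the space of {\em quasi-periodic} functions, that is, those with $F(x+1,\omega)=e(\omega)F(x,\omega)$ and $F(x,\omega+1)=F(x,\omega)$, normed by $L^2([0,1]^2)$. Moreover (see \cite[Chapter 8]{Gr}),
$$g\in\mathcal O\iff|Zg|=1\ {\rm a.e.},\qquad g\in\mathcal R_\eta\iff1-\eta\le|Zg|^2\le1+\eta\ {\rm a.e.}$$
We use the variable $t=(x-\frac12,\omega-\frac12)$, and we specify quasi-periodic functions by their values on $Q=[-\frac12,\frac12]^2$. For $k\in\Z^2$, multiplication of $Zf$ by $e(k\cdot t)$ corresponds, up to a sign, to applying $\pi(k^*)$ to $f$, where $k^*=(-k_2,k_1)$.

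A function is called {\em Gevrey} if $|\partial^\alpha F|\le C^{|\alpha|+1}(\alpha!)^2$ locally. These functions form an algebra which contains the real-analytic functions and compactly supported cutoff functions. A periodic Gevrey function has Fourier coefficients $O(\exp(-c|k|^{1/2}))$, with constants depending only on $C$ (see \cite{Ro}). For a finite complex measure $\mu$ on $\R^2$, write $\check\mu(t)=\int e(t\cdot\xi)d\mu(\xi)$.

\begin{lemma}\label{local.lem}
Let $F_0$ be a quasi-periodic Gevrey function, and let $B$ be a Gevrey function supported in the interior of $Q$. Suppose that $\mu$ is carried by $M\ge1$ cells, and define $h$ by $Zh=F_0+B\check\mu$ on $Q$. For every $R\ge1$, there is a union $D$ of at most $CMR^2$ cells with
$$\|\V h\|_{L^2(\R^2\setminus D)}\le C(1+\|\mu\|)\exp(-c\sqrt R).$$
The constants depend only on $F_0$ and $B$.
\end{lemma}

\begin{proof}
Let $F$ be quasi-periodic and Gevrey. For $k\in\Z^2$ and $\zeta\in[0,1]^2$, the number $|\V(Z^{-1}F)(k^*+\zeta)|$ is the modulus of the $k$-th Fourier coefficient of the periodic function $F\,\overline{Z\pi(\zeta)\gamma}$. This function is Gevrey, uniformly in $\zeta$. Hence
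$$|\V(Z^{-1}F)(z)|\le C\exp(-c|z|^{1/2}).$$
This applies to $F_0$, and uniformly to $B(t)e(t\cdot\sigma)$ with $\sigma\in[0,1]^2$. If $\xi=k+\sigma$, it follows that the function with Zak transform $B(t)e(t\cdot\xi)$ satisfies the same bound with $z-k^*$ in place of $z$.

Let $D$ consist of the cells within distance $R$ of the origin or of one of the $M$ points $k^*$ which occur. Minkowski's inequality completes the proof.
\end{proof}

We next isolate the singularity of a standard element of $\mathcal O$, the Zak-normalized Gaussian (its role in sharp second-moment estimates is studied in \cite{Ka}). Identify $\R^2$ with $\C$, and put
$$U(t)=\frac{t_1+it_2}{|t|}.$$
Then ${\rm Re}(\overline UY)$ is the Euclidean inner product $U\cdot Y$. We have
$$Z\gamma(x,\omega)=2^{1/4}e^{-\pi x^2}\theta(\omega-ix),\qquad\theta(w)=\sum_ke^{-\pi k^2}e(kw),$$
and the zeros of $\theta$ are simple and form the set $\frac{1+i}2+\Z+i\Z$. So $Z_0=Z\gamma/|Z\gamma|$ is real-analytic for $t\notin\Z^2$, and $Z_0=G_0U$ on $Q$ with $G_0$ real-analytic and unimodular. Consider the functions
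\begin{equation}\label{Z1.def}
Z_1=Z_0\exp(f),\qquad f\ {\rm a\ trigonometric\ polynomial\ on}\ \T^2.
\end{equation}
Those with ${\rm Re}\,f=0$ are dense in $Z\mathcal O$. Those with $1-\eta<|Z_1|^2<1+\eta$ everywhere are dense in $Z\mathcal R_\eta$. To see this, take Fej\'er means of a bounded logarithm of $Zg/Z_0$, after shrinking its real part slightly.

The Fourier transform of $U$ is smooth away from the origin. A radial Littlewood-Paley decomposition and the homogeneity of $U$ therefore give
\begin{equation}\label{LP.eq}
U(t)=\sum_{j\in\Z}v(2^jt)\quad{\rm for\ almost\ all}\ t,
\end{equation}
where $v=v_1+iv_2$, the functions $v_1,v_2$ are real and odd, and $\widehat v_1,\widehat v_2$ are smooth and supported in $\{\frac12\le|\xi|\le2\}$. (The two sides differ by a bounded odd polynomial, which is zero.) Since $v$ is entire and $v(0)=0$, the sum $U_-=\sum_{j<0}v(2^j\cdot)$ is real-analytic. For an integer $L\ge2$ and $N=2^L$, the sum $U_+=\sum_{j>L}v(2^j\cdot)$ satisfies
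\begin{equation}\label{high.eq}
|U_+(t)|\le C(1+N|t|)^{-2}.
\end{equation}

Both constructions replace the terms $0\le j\le L$ in \eqref{LP.eq} by functions $w_j(2^jt)$ with small spectrum. Given $w_0,\dots,w_L$, define $\mu$, $X$ and $Y$ by
\begin{equation}\label{XY.def}
\check\mu(t)=\sum_{j=0}^Lw_j(2^jt),\qquad X(t)=\sum_{j=0}^L(w_j-v)(2^jt),\qquad Y=X-U_+.
\end{equation}
Then $U_-+\check\mu=U+Y$. Fix a Gevrey function $0\le\chi\le1$ which is supported in the interior of $Q$ and equals one near the origin. With $G=G_0\exp(f)$, put
\begin{equation}\label{P.def}
P=(1-\chi)Z_1+\chi GU_-+\chi G\check\mu=Z_1\big(1+\chi\overline UY\big)\quad{\rm on}\ Q.
\end{equation}
Lemma \ref{local.lem} applies to $P$, with $F_0=(1-\chi)Z_1+\chi GU_-$ and $B=\chi G$.

For an orthonormal basis we need $|P|\approx1$. An error $Y$ perpendicular to $U$ changes $|P|$ only to second order. The next lemma produces an error which is nearly perpendicular to $U$ and also well spread out. The first property comes from integrating tangent vectors along curves, and the second from their curvature.

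\begin{lemma}\label{curve.lem}
For every integer $n\ge1$ there is a random function $w:\R^2\to\C$ with the following properties.
\begin{enumerate}
\item[(i)] $w=\check\nu$, where $\|\nu\|\le C$ and $\nu$ is carried by $8n$ arcs of length at most $C$.
\item[(ii)] $\E w(t)=v(t)$ for all $t$.
\item[(iii)] $w$ is a sum of $4n$ independent terms, each bounded by $Cn^{-1}(1+|t|)^{-1/2}$.
\item[(iv)] $\E\int_{\R^2}|U\cdot(w-v)|^2dt\le Cn^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we regard $v$, $w$ and $U(t)=t/|t|$ as vectors in $\R^2$. Let $a=\widehat v_1$. For $|u|\le6$, consider the parabolas $\Gamma(r)=(r,u\pm r^2)$, $|r|\le2$, and the $\C^2$-valued functions
$$J_u^\pm(t)=\frac12\int_{-2}^2a(\Gamma(r))\,e(t\cdot\Gamma(r))\,\Gamma'(r)\,dr.$$
For either sign, the map $(r,u)\mapsto\xi=\Gamma(r)$ has Jacobian one and covers the support of $a$, and $\Gamma'(r)=(1,\pm2\xi_1)$. Hence
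$$\int_{-6}^6\big(J_u^+(t)+J_u^-(t)\big)du=(v_1(t),0).$$
Exchanging the coordinates, we represent $(0,v_2)$ in the same way. We thus have four families $J_u^\sigma$ with $v=\sum_{\sigma=1}^4\int_{-6}^6{\rm Re}\,J_u^\sigma\,du$.

We estimate $J=J_u^\pm$; the other two families are treated identically. If $|t_2|\ge|t|/10$, the phase $t\cdot\Gamma(r)$ has second derivative at least $|t|/5$ in modulus. Otherwise its first derivative is monotone and at least $|t|/2$ in modulus. By van der Corput's lemma \cite[Chapter VIII]{St},
\begin{equation}\label{vdc.eq}
\Big|\int_{-2}^2b(r)e(t\cdot\Gamma(r))dr\Big|\le C\|b\|_{C^1}(1+|t|)^{-1/2}.
\end{equation}
In particular, $|J(t)|\le C(1+|t|)^{-1/2}$.

The radial component of $J$ is smaller. Since $a(\Gamma(\pm2))=0$, integration by parts gives
$$t\cdot J(t)=-\frac1{4\pi i}\int_{-2}^2\frac{d}{dr}\big[a(\Gamma(r))\big]\,e(t\cdot\Gamma(r))\,dr.$$
Apply \eqref{vdc.eq} to this integral and to its derivative in $u$. As $J$ and $\partial_uJ$ are bounded for $|t|\le1$, we obtain
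\begin{equation}\label{radial.eq}
|U(t)\cdot J(t)|\le C(1+|t|)^{-3/2},\qquad|\partial_u(U(t)\cdot J(t))|\le C(1+|t|)^{-1/2}.
\end{equation}

Divide $[-6,6]$ into $n$ equal intervals. Choose independent points $u_{\sigma,k}$, where $u_{\sigma,k}$ is uniformly distributed in the $k$-th interval, and put
$$w=\frac{12}n\sum_{\sigma=1}^4\sum_{k=1}^n{\rm Re}\,J^\sigma_{u_{\sigma,k}}.$$
Taking real parts adds the reflections of the $4n$ arcs in the origin, so (i), (ii) and (iii) hold. By independence and \eqref{radial.eq},
$$\E|U(t)\cdot(w-v)(t)|^2\le\frac Cn\min\big\{(1+|t|)^{-3},\ n^{-2}(1+|t|)^{-1}\big\}.$$
Use the first bound for $|t|>n$ and the second for $|t|\le n$. Integration gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp.tm}]
For fixed $s$, the function $g\mapsto T_g(s)^{1/2}$ is $1$-Lipschitz on $L^2(\R)$. So for every $m\ge2$, the set of $g\in\mathcal O$ which satisfy \eqref{sharp.eq} for some $s>m$ is open. By Baire's theorem, it suffices to show that this set is dense. Fix $Z_1$ as in \eqref{Z1.def} with ${\rm Re}\,f=0$. The constants below may depend on $f$, but not on $L$.

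Let $w_0,\dots,w_L$ be independent, where $w_j$ is given by Lemma \ref{curve.lem} with $n=n_j=N2^{-j}$. An arc of length at most $C2^j$ meets at most $C2^j$ cells. Hence the measure $\mu$ in \eqref{XY.def} satisfies $\|\mu\|\le CL$, and the number of cells which carry it is at most
\begin{equation}\label{count.eq}
C\sum_{j=0}^Ln_j2^j\le CLN.
\end{equation}
By (ii), (iv) and independence,
\begin{equation}\label{second.eq}
\E\int_{\R^2}|U\cdot X|^2dt\le C\sum_{j=0}^L4^{-j}n_j^{-2}\le CLN^{-2}.
\end{equation}

If $X_i$ are independent vectors with mean zero and $|X_i|\le b_i$, then expanding the fourth power gives $\E|\sum X_i|^4\le3(\sum b_i^2)^2$. By (iii), $X(t)$ is such a sum, with
$$\sum_ib_i^2\le C\sum_{j=0}^L\frac1{n_j(1+2^j|t|)}\le\frac{CL}{1+N|t|}.$$
Therefore
\begin{equation}\label{fourth.eq}
\E\int_Q|X|^4dt\le CL^2\int_Q\frac{dt}{(1+N|t|)^2}\le CL^3N^{-2}.
\end{equation}
Combining \eqref{high.eq}, \eqref{second.eq} and \eqref{fourth.eq}, we find a realization for which
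\begin{equation}\label{good.eq}
\int_Q\big(|U\cdot Y|^2+|Y|^4\big)dt\le CL^3N^{-2}.
\end{equation}

Every complex number $y$ satisfies $\big||1+y|-1\big|\le\big||1+y|^2-1\big|\le2|{\rm Re}\,y|+|y|^2$. So the function $P$ in \eqref{P.def} satisfies
$$\big||P|-1\big|\le2|U\cdot Y|+|Y|^2.$$
Define $g\in\mathcal O$ by $Zg=P/|P|$ where $P\ne0$, and $Zg=Z_1$ elsewhere on $Q$. By \eqref{good.eq},
\begin{equation}\label{close.eq}
\|Zg-P\|_{L^2(Q)}^2\le CL^3N^{-2}.
\end{equation}
Also $\|P-Z_1\|_{L^2(Q)}\le\|Y\|_{L^4(Q)}$. Thus $g\to Z^{-1}Z_1$ as $L\to\infty$.

Finally, apply Lemma \ref{local.lem} to $P$ with $R=C_1L^2$, where $C_1$ is so large that $\exp(-c\sqrt R)\le1/N$. By \eqref{count.eq}, the resulting set $D$ has measure at most $s:=CNL^5$. Together with \eqref{close.eq}, this gives
$$T_g(s)\le CL^3N^{-2}\le CL^{13}s^{-2}.$$
Since $\log s\ge cL$, inequality \eqref{sharp.eq} holds with $s>m$ when $L$ is large.
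\end{proof}

\subsection{Proof of Theorem \ref{riesz.tm}}
For a Riesz basis the error $Y$ may point in any direction, provided it is bounded by a small constant outside a tiny set. This allows us to use Maurey's empirical method \cite{Pi}, with a number of frequencies which is polynomial in $L$.

\begin{proof}
For $m\ge1$, let $\mathcal U_m$ be the set of $g\in\mathcal R_\eta$ for which there is a finite union $D$ of more than $m$ cells with
\begin{equation}\label{Um.def}
\int_{\R^2\setminus D}|\V g|^2<\exp(-|D|^{1/9}).
\end{equation}
This set is open. Every $g\in\bigcap_m\mathcal U_m$ satisfies \eqref{riesz.eq1} with $s=|D|$. To get \eqref{riesz.eq2}, let $S$ and $K$ be unions of exactly $|D|$ intervals $[k,k+1]$ which contain the two projections of $D$, and argue as in \eqref{projection.eq} for $g$ and $\widehat g$. By Baire's theorem, it remains to show that $\mathcal U_m$ is dense.

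Fix $Z_1$ as in \eqref{Z1.def} with $1-\eta<|Z_1|^2<1+\eta$. Let $\kappa>0$ be any number so small that
\begin{equation}\label{kappa.eq}
1-\eta\le|Z_1|^2(1-\kappa)^2,\qquad|Z_1|^2(1+\kappa)^2\le1+\eta\quad{\rm on}\ Q.
\end{equation}
The constants below may depend on $f$ and $\kappa$, but not on $L$. Let $n=L^3$. Choose independent points $\xi_{j,k}\in\R^2$, $0\le j\le L$, $1\le k\le n$, with probability density $|\widehat v|/\|\widehat v\|_1$, and put
$$w_j(t)=\frac{\|\widehat v\|_1}n\sum_{k=1}^n\frac{\widehat v(\xi_{j,k})}{|\widehat v(\xi_{j,k})|}\,e(t\cdot\xi_{j,k}).$$
Then $\E w_j=v$. The measure $\mu$ in \eqref{XY.def} has $\|\mu\|\le CL$ and at most $2L^4$ atoms, and $|Y|\le CL$.

For fixed $t$, the variable $X(t)$ is a sum of $(L+1)n$ independent terms with mean zero, each bounded by $C/n$. By Hoeffding's inequality, the probability that $|X(t)|>\kappa/2$ is at most $4\exp(-cn/L)=4\exp(-cL^2)$. By Fubini's theorem and \eqref{high.eq}, there is a realization for which the set
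$$\mathcal B=\{t\in Q\,|\ |Y(t)|>\kappa\}$$
has measure at most $C4^{-L}$.

Let $P$ be given by \eqref{P.def}. Define $g$ by $Zg=P$ on $Q\setminus\mathcal B$ and $Zg=Z_1$ on $\mathcal B$. Then $g\in\mathcal R_\eta$ by \eqref{kappa.eq}, and
$$\|Zg-Z_1\|_{L^2(Q)}\le2\kappa,\qquad\|Zg-P\|_{L^2(Q)}^2\le CL^24^{-L}.$$
Apply Lemma \ref{local.lem} to $P$ with $R=C_1L^2$, where $\exp(-c\sqrt R)\le2^{-L}$. After adding cells if necessary, we obtain a union $D$ of exactly $\lceil CL^8\rceil$ cells with
$$\int_{\R^2\setminus D}|\V g|^2\le CL^24^{-L}.$$
For large $L$ this implies \eqref{Um.def}, so $g\in\mathcal U_m$. Since $\kappa$ can be taken arbitrarily small, $\mathcal U_m$ is dense.
\end{proof}

\end{document}
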